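# The Interpretability Logic of Peano Arithmetic is ExpSpace-Complete: A Proof via Linearization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of $\mathsf{ILM}$, the logic of relative interpretability over Peano arithmetic. De Jongh and Veltman proved this logic decidable in 1990, and its relatives $\mathsf{IL}$, $\mathsf{ILP}$, and $\mathsf{ILW}$ were later shown to be PSpace-complete, but the complexity of $\mathsf{ILM}$ was left open. We prove that it is ExpSpace-complete. For the upper bound, we adapt Lyon's linearization technique for Gödel-Löb logic and obtain a linear nested sequent system for $\mathsf{ILM}$ whose branches have at most exponential length. For the lower bound, we show that such a line can serve as an exponentially long tape, which two players write and which can afterwards be inspected at any address. Hardness holds for formulae of modal depth two, and also for formulae in one variable. Smallest countermodels have doubly exponential size in the worst case.

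## 1 Introduction

Interpretability logics extend Gödel-Löb provability logic ($\mathsf{GL}$) with a binary modality $\rhd$. Given a base theory $T$, the formula $\varphi\rhd\psi$ says that $T+\varphi$ interprets $T+\psi$. The best known of these logics is $\mathsf{ILM}$, which adds Montagna's principle to the basic logic $\mathsf{IL}$. Berarducci [2] and Shavrukov [18] proved that $\mathsf{ILM}$ is the interpretability logic of Peano arithmetic (PA), and Hájek and Montagna [8] showed that it is also the logic of $\Pi_1$-conservativity. Finitely axiomatized theories such as $\mathrm{ACA}_0$ have a different interpretability logic, $\mathsf{ILP}$, as shown by Visser [19].

De Jongh and Veltman [7] established the finite model property, and hence decidability, of $\mathsf{IL}$, $\mathsf{ILP}$, and $\mathsf{ILM}$. On the proof-theoretic side, Sasaki [17] gave a cut-free sequent system for $\mathsf{IL}$, and Hakoniemi and Joosten [9] gave labeled tableaux that cover $\mathsf{ILM}$. Mikec, Pakhomov, and Vuković [16] proved that $\mathsf{IL}$ is PSpace-complete, and Mikec [15] did the same for $\mathsf{ILW}$ and $\mathsf{ILP}$. These works leave the case of $\mathsf{ILM}$ open. To the best of our knowledge, the only lower bound so far has been the PSpace-hardness inherited from $\mathsf{GL}$.

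The difficulty lies in the frame condition for Montagna's principle. When a world $v$ witnesses a formula $\varphi\rhd\psi$ for a world $u$, every successor of $v$ must be a successor of $u$. Obligations therefore accumulate along chains of witnesses, and Löb's axiom does not bound the length of these chains.

We approach the problem through an idea of Lyon [13]. He showed that tree-hypersequent proofs for $\mathsf{GL}$ can be made *end-active*, so that inferences take place at the ends of branches. One path of each tree then suffices, which yields proofs made of linear nested sequents [12], and these proofs can be arranged in stages. Lyon and Taher [14] applied this *linearization* to proof-search for $\mathsf{GL}$. We retain the single path, the end-active rules, and the stages, although we extract the path from a model instead of from a proof.

Our first contribution is a linear nested sequent system $\mathsf{LNILM}$. Each sequent has an *anchor*, which indicates the initial segment of the line whose obligations bind the end component. A stage moves the anchor leftward while it appends components on the right. Each stage multiplies the length of the line by at most a linear factor, and this places $\mathsf{ILM}$ in ExpSpace.

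Our second contribution is a matching lower bound. A stage can read the word written by the preceding stage and write one that is twice as long. We use this to simulate alternating exponential time. It follows, without any complexity-theoretic assumption, that $\mathsf{ILM}$ is strictly harder than the other logics in Table 1.

| Logic | Complexity | Source |
|---|---|---|
| $\mathsf{GL}$ | PSpace-complete | see [4] |
| $\mathsf{IL}$ | PSpace-complete | [16] |
| $\mathsf{ILW}$, $\mathsf{ILP}$ | PSpace-complete | [15] |
| $\mathsf{ILM}$ | ExpSpace-complete | Theorem 18 |

*Table 1. The complexity of provability and interpretability logics.*

Some further ingredients have precedents. Our treatment of false $\rhd$-formulae follows the critical successors of [7], and sequents with clusters appear in the work of Baelde, Lick, and Schmitz [1]. The word game of Section 5 is a variant of Chlebus's tiling games [6], and its queries are selected as in Ladner's reduction [11].

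**Outline of Paper.** Section 2 recalls $\mathsf{ILM}$ and its semantics. Section 3 defines $\mathsf{LNILM}$ and bounds the length of its branches. Section 4 proves soundness and completeness and derives the upper bound (Theorem 10). Section 5 proves the lower bound (Theorem 18) and its refinements, and Section 6 lists open questions. One standard encoding is deferred to the appendix.

## 2 The Interpretability Logic ILM

Formulae are generated by the grammar
$$\varphi ::= p \mid \bot \mid \neg\varphi \mid \varphi\lor\varphi \mid \varphi\rhd\varphi,$$
where $p$ ranges over propositional atoms. The other Boolean connectives are abbreviations, as are $\Box\varphi := (\neg\varphi)\rhd\bot$ and $\Diamond\varphi:=\neg\Box\neg\varphi$. The *modal depth* of a formula is the nesting depth of $\rhd$ in it.

The logic $\mathsf{ILM}$ extends the axioms and rules of $\mathsf{GL}$ with the following schemes, the last of which is Montagna's principle:

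- $\Box(\varphi\to\psi)\to(\varphi\rhd\psi)$
- $(\varphi\rhd\psi)\land(\psi\rhd\chi)\to(\varphi\rhd\chi)$
- $(\varphi\rhd\chi)\land(\psi\rhd\chi)\to((\varphi\lor\psi)\rhd\chi)$
- $(\varphi\rhd\psi)\to(\Diamond\varphi\to\Diamond\psi)$
- $\Diamond\varphi\rhd\varphi$
- $(\varphi\rhd\psi)\to((\varphi\land\Box\chi)\rhd(\psi\land\Box\chi))$

For a relation $R$, we write $R[w]:=\{u \mid wRu\}$.

**Definition 1 (Model).** A *model* is a tuple $(W,R,(S_w)_{w\in W},V)$, with $W$ non-empty and $V$ a valuation of the atoms, such that:

- **(M1)** $R\subseteq W\times W$ is transitive and has no infinite ascending chain;
- **(M2)** $S_w$ is a reflexive and transitive relation on $R[w]$;
- **(M3)** if $wRu$ and $uRv$, then $uS_wv$;
- **(M4)** if $uS_wv$, then $R[v]\subseteq R[u]$.

**Definition 2 (Semantic Clauses).** Atoms and Boolean connectives are evaluated as usual. We let $w\models\varphi\rhd\psi$ iff for every $u\in R[w]$ with $u\models\varphi$, there is a $v$ with $uS_wv$ and $v\models\psi$.

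Under this definition, $\Box$ and $\Diamond$ have their usual meaning with respect to $R$. We rely on the following completeness theorem.

**Theorem 3 ([7]).** *A formula is a theorem of $\mathsf{ILM}$ iff it holds at all worlds of all models, iff it holds at all worlds of all finite models.*

We also use two results of Chandra, Kozen, and Stockmeyer [5]. Alternating time $f(n)\ge n$ can be simulated in deterministic space $O(f(n))$, and alternating exponential time equals ExpSpace.

## 3 A Linear Nested Sequent System

In this section and the next, we fix a formula $\alpha$. We let $\Sigma$ consist of $\bot$ and the subformulae of $\alpha$, and put $n:=|\Sigma|$.

A *type* is a set $t\subseteq\Sigma$ that respects the Boolean connectives:

- $\bot\notin t$;
- for $\neg\varphi\in\Sigma$, we have $\neg\varphi\in t$ iff $\varphi\notin t$;
- for $\varphi\lor\psi\in\Sigma$, we have $\varphi\lor\psi\in t$ iff $\varphi\in t$ or $\psi\in t$.

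One may regard $t$ as the saturated Gentzen sequent $t\vdash\Sigma\setminus t$, so that no propositional rules are needed. We write $t^\rhd$ for the set of members of $t$ whose main connective is $\rhd$. A *cluster* is a non-empty set $K$ of types, and we put $K^+:=\bigcup_{t\in K}t$ and $K^\rhd:=\bigcup_{t\in K}t^\rhd$.

**Definition 4 (Linear Nested Sequent).** A *sequent* is an expression
$$\Gamma_1 /\!/ \cdots /\!/ \Gamma_m /\!/_{a}\, K \qquad (0\le a\le m),$$
where each *component* $\Gamma_i$ is a set of formulae $\varphi\rhd\psi$ with $\varphi,\psi\in\Sigma$, and $K$ is a cluster. We call $m$ the *length*, $a$ the *anchor*, and $K$ the *end cluster*. We abbreviate $\Gamma_1 /\!/\cdots/\!/\Gamma_m$ by $\mathcal G$.

Informally, the components describe a decreasing chain of regions in a countermodel. The obligations in $\Gamma_i$ are met within the $i$-th region, and the worlds described by $K$ lie in the first $a$ regions.

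The system $\mathsf{LNILM}$ has two rules, both end-active. The first is
$$\frac{\{\ \mathcal G/\!/K^\rhd/\!/_{k}\,K' \ \mid\ \psi\in K'^+\ \}}{\mathcal G/\!/_a\,K}\ \rhd\mathsf L$$
and requires $1\le k\le a$, $\ \varphi\rhd\psi\in\Gamma_k$, $\ \varphi\in K^+$, and $\psi\notin K^+$. Its *index* is $k$ and its *goal* is $\psi$. The second is
$$\frac{\{\ \mathcal G/\!/K^\rhd/\!/\,t^\rhd\cup\{\psi\rhd\bot\}\,/\!/_{m+2}\,K' \ \mid\ \varphi\in K'^+\ \}}{\mathcal G/\!/_a\,K}\ \rhd\mathsf R$$
and requires $t\in K$ and $\varphi\rhd\psi\in\Sigma\setminus t$. Its *goal* is $\varphi$.

In both rules $K'$ ranges over clusters. An instance whose goal belongs to no type, such as the goal $\bot$, has no premises. We regard the parameters ($k$ or $t$, and $\varphi\rhd\psi$) as part of a rule instance.

A *branch* is a sequence $G_0,\rho_1,G_1,\dots,\rho_l,G_l$ in which $G_0$ has the form $/\!/_0\{t\}$, and each $\rho_i$ is a rule instance with conclusion $G_{i-1}$ that has $G_i$ among its premises. Since $G_0$ has anchor $0$, the first rule must be $\rhd\mathsf R$. A branch therefore divides into *stages*, each consisting of one $\rhd\mathsf R$ instance and the $\rhd\mathsf L$ instances that directly follow it. Within a stage, the indices never increase.

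**Definition 5 (Provability).** A branch is *repeating* iff

1. two of its $\rhd\mathsf R$ instances have the same goal, or
2. two $\rhd\mathsf L$ instances in one stage have the same index and the same goal.

The *closed* branches are defined inductively. A branch is closed if it is repeating. It is also closed if its last sequent is the conclusion of a rule instance such that every extension of the branch by this instance and one of its premises is closed. All other branches are *open*. The sequent $/\!/_0\{t\}$ is *provable* iff the branch consisting of it alone is closed.

Thus a proof is a finite derivation in which every branch ends in a repetition or in an instance without premises.

**Lemma 6.** *In a non-repeating branch, the number of rule instances and the length of each sequent are less than $2(n+2)^n$.*

*Proof.* By condition 1 there are at most $n$ stages. Let $m_j$ be the length after stage $j$, with $m_0=0$. The $\rhd\mathsf R$ instance of stage $j$ sets both the length and the anchor to $m_{j-1}+2$. By condition 2, at most $n(m_{j-1}+2)$ instances of $\rhd\mathsf L$ follow, and each adds one component. Hence
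$$m_j+2\le(n+1)(m_{j-1}+2)+2\le(n+2)(m_{j-1}+2),$$
so $m_j+2\le 2(n+2)^j$. Every rule instance increases the length, which gives the bound on their number. ∎

## 4 Linearizing Models

We show first that a countermodel can be explored one line at a time without repetitions. We then show that open branches can be reassembled into a countermodel.

### 4.1 From Models to Lines

Fix a finite model, and let $\mathrm{tp}(w):=\{\varphi\in\Sigma\mid w\models\varphi\}$. A set $U$ of worlds *supports* $\Gamma$ iff for every $\varphi\rhd\psi\in\Gamma$ and every $u\in U$ with $u\models\varphi$, there is a $v\in U$ with $v\models\psi$ and $R[v]\subseteq R[u]$.

**Definition 7 (Realization).** A *realization* of $\Gamma_1/\!/\cdots/\!/\Gamma_m/\!/_a K$ consists of sets of worlds $U_1,\dots,U_m$ and $C$ such that, with $U_0:=W$:

1. $K=\{\mathrm{tp}(w)\mid w\in C\}$ and $C\subseteq U_a$;
2. all worlds of $C$ have the same set of $R$-successors, denoted $R[C]$;
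3. $U_0\supseteq U_1\supseteq\dots\supseteq U_m\supseteq R[C]$;
4. $U_i$ supports $\Gamma_i$ for $1\le i\le m$.

**Theorem 8 (Soundness).** *If $w_0$ is a world of a finite model, then $/\!/_0\{\mathrm{tp}(w_0)\}$ is not provable.*

*Proof.* This sequent is realized by $C=\{w_0\}$. Given a realized sequent and a rule instance with that conclusion, we choose a premise together with a realization of it.

For either rule, we keep $U_1,\dots,U_m$ and put $U_{m+1}:=R[C]$. This set supports $K^\rhd$ by (M4), because each formula of $K^\rhd$ holds at some $w\in C$ and $R[w]=R[C]$. It remains to choose the new set $C'$, whose types form $K'$, and in the case of $\rhd\mathsf R$ also the set $U_{m+2}$.

*Case $\rhd\mathsf L$.* Some world of $C\subseteq U_a\subseteq U_k$ satisfies $\varphi$. Since $U_k$ supports $\Gamma_k$, there is a $v\in U_k$ with $v\models\psi$ and $R[v]\subseteq R[C]$. Choose such a $v$ with $R[v]$ minimal under inclusion, and put
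$$C':=\{v'\in U_k\mid R[v']=R[v]\}.$$
This realizes a premise.

*Case $\rhd\mathsf R$.* Take $w\in C$ with $\mathrm{tp}(w)=t$, and put
$$U_{m+2}:=\{u\in R[w]\mid \text{there is no } v \text{ with } uS_wv \text{ and } v\models\psi\}.$$
By (M2), this set is closed under $S_w$-successors and contains no world satisfying $\psi$. With (M4), it follows that it supports $t^\rhd\cup\{\psi\rhd\bot\}$. By (M3), it is also closed under $R$-successors.

Since $w\not\models\varphi\rhd\psi$, some $u\in U_{m+2}$ satisfies $\varphi$. By (M1) we can choose $u$ so that no world of $R[u]$ satisfies $\varphi$. Then $C':=\{u\}$ realizes a premise.

Call a branch *guided* if it is built from the initial sequent by these choices. Along a guided branch, the set $R[C]$ never grows. We claim that no guided branch is repeating.

After a $\rhd\mathsf R$ instance with goal $\varphi$, the set $R[C]$ contains no world satisfying $\varphi$. A later $\rhd\mathsf R$ instance with the same goal would produce such a world. This excludes condition 1.

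Now suppose that two $\rhd\mathsf L$ instances in one stage have index $k$ and goal $\psi$. Let $v_1$ and $v_2$ be the worlds chosen for them, and let $D$ be the set realizing the end cluster in the conclusion of the second. All instances between the two also have index $k$, so
$$D=\{v\in U_k\mid R[v]=R[D]\}.$$
We have $R[v_2]\subseteq R[D]\subseteq R[v_1]$. In particular, $v_2$ was a candidate when $v_1$ was chosen, so these three sets are equal by minimality. Hence $v_1\in D$, which contradicts the side condition $\psi\notin K^+$ of the second instance. This excludes condition 2.

Thus guided branches are non-repeating and have a guided extension for every applicable rule instance. By induction on the definition of closed branches, none of them is closed. ∎

### 4.2 From Lines to Models

**Theorem 9 (Completeness).** *If $/\!/_0\{t_0\}$ is not provable, then $t_0$ is the type of a world in a model of size $2^{2^{O(n\log n)}}$.*

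*Proof.* An open branch has an open extension for every rule instance whose conclusion is its last sequent. Start from the branch $/\!/_0\{t_0\}$ and repeatedly choose one such extension for each instance. This gives a tree $T$ of open branches, ordered by the prefix relation $\preceq$. By Lemma 6, its height and its branching degree are $2^{O(n\log n)}$.

For $x\in T$, let $|x|$, $a(x)$, and $K_x$ be the length, anchor, and end cluster of the last sequent of $x$. The worlds of our model are the pairs $(x,t)$ with $x\in T$ and $t\in K_x$, so their number is as claimed. An atom holds at $(x,t)$ iff it belongs to $t$. We put
$$(x,t)\,R\,(y,s)\quad\text{iff}\quad x\prec y\ \text{ and }\ a(y)\ge|x|+1 .$$

For $w=(x,t)$, let $Z_w\subseteq R[w]$ consist of the worlds $(y,s)$ such that $a(y)\ge|x|+2$ and $y$ equals or extends a child of $x$ chosen for a $\rhd\mathsf R$ instance with parameter $t$. For $u=(y,s)$ and $v=(z,s')$ in $R[w]$, we put
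$$u\,S_w\,v\quad\text{iff}\quad y\preceq z\ \text{ and }\ (u\in Z_w\Rightarrow v\in Z_w).$$

Lengths increase strictly along $\prec$. Hence $R$ is transitive, and (M1) holds because $T$ is finite. Condition (M2) is immediate. For (M3), let $wRuRv$, with $w,u,v$ named as above. Then $v\in R[w]$, $y\prec z$, and $a(z)\ge|y|+1\ge|x|+2$, so $u\in Z_w$ implies $v\in Z_w$. For (M4), observe that $y\preceq z$ implies $R[(z,s')]\subseteq R[(y,s)]$.

We prove by induction on $\chi\in\Sigma$ that $(x,t)\models\chi$ iff $\chi\in t$. Only the case $\chi=\varphi\rhd\psi$ needs an argument. Write $w=(x,t)$.

*Suppose $\varphi\rhd\psi\in t$.* Let $u=(y,s)\in R[w]$ with $\varphi\in s$. If $\psi\in s'$ for some $s'\in K_y$, then $(y,s')$ is the required $S_w$-successor of $u$.

Otherwise, let $k:=|x|+2$ if $u\in Z_w$, and $k:=|x|+1$ if not. Then $k\le a(y)$, and the $k$-th component of the last sequent of $y$ includes $t^\rhd$. So $\rhd\mathsf L$ applies with index $k$ and formula $\varphi\rhd\psi$. The corresponding child $z$ of $y$ has $a(z)=k$, and some $s'\in K_z$ contains $\psi$. By the choice of $k$, we have $uS_w(z,s')$.

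*Suppose $\varphi\rhd\psi\notin t$.* Let $y$ be the child of $x$ for the $\rhd\mathsf R$ instance with parameters $t$ and $\varphi\rhd\psi$. Take $s\in K_y$ with $\varphi\in s$, so that $u:=(y,s)\in Z_w$.

Let $uS_w(z,s')$. Then $y\preceq z$ and $a(z)\ge|x|+2$, and component $|x|+2$ of the last sequent of $z$ contains $\psi\rhd\bot$. If $\psi\in s'$, then a $\rhd\mathsf L$ instance with goal $\bot$ applies to this sequent. That instance has no premises, which contradicts the openness of $z$. Hence no $S_w$-successor of $u$ satisfies $\psi$, and $w\not\models\varphi\rhd\psi$. ∎

**Theorem 10.** *Whether $\alpha$ is a theorem of $\mathsf{ILM}$ can be decided in space $2^{O(|\alpha|\log|\alpha|)}$.*

*Proof.* By Theorems 3, 8, and 9, $\alpha$ is a theorem iff $/\!/_0\{t\}$ is provable for every type $t$ with $\alpha\notin t$. An alternating machine chooses such a $t$ universally and then iterates the following steps.

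1. If the current branch is repeating, accept.
2. Existentially choose an applicable rule instance, and reject if there is none.
3. Universally choose a premise and extend the branch by it, and accept if there is none.

A cluster contains at most $2^n$ types. By Lemma 6, the machine therefore runs in time $2^{O(|\alpha|\log|\alpha|)}$, and the claim follows by [5]. ∎

## 5 Line Games and Hardness

We now isolate the mechanism of anchors as a game, encode the game by formulae, and show that it is ExpSpace-hard. The symbols $\alpha$ and $n$ are no longer fixed.

### 5.1 From Line Games to Formulae

**Definition 11 (Line Game).** A *line game* consists of a finite set $Q$ of states, each with a *rank* in $\mathbb N$, an initial state $q_{\mathrm{in}}$, and finitely many rules of the forms
$$\mathsf{open}(q,\beta,X)\qquad\text{and}\qquad\mathsf{read}(p,q,\beta,X).$$
Here $p,q\in Q$ and $X\subseteq Q$, and the *guard* $\beta$ is built from states using $\land,\lor,\top,\bot$. In an $\mathsf{open}$ rule, all states in $X$ have greater rank than $q$. In a $\mathsf{read}$ rule, they have the same rank as $q$.

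A *position* is a word $q_1\cdots q_m$ over $Q$ together with an *anchor* $a<m$. The initial position is $q_{\mathrm{in}}$ with anchor $0$. A rule is *enabled* iff $q=q_m$ and $\beta$ is true when exactly the states $q_1,\dots,q_m$ are true. In each round, *Prover* does one of the following.

- He picks an enabled $\mathsf{open}$ rule. The anchor becomes $m$.
- He picks an enabled $\mathsf{read}$ rule and an index $1\le k\le a$ with $q_k=p$. The anchor becomes $k$.

*Refuter* then appends a state $q_{m+1}\in X$. Prover wins if he plays a rule with $X=\emptyset$. Refuter wins all other plays, whether finite or infinite.

We use the states as atoms, together with fresh atoms $e_s$ for each state $s$ and $g_\rho$ for each rule $\rho$. Let $\hat\beta$ result from $\beta$ by replacing each state $s$ with $\Box\neg e_s$. Let $\chi$ be the conjunction of the following formulae:

1. $s\to\Box\neg e_s$, for each state $s$;
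2. $q\land\hat\beta\to g_\rho$, for each rule $\rho=\mathsf{open}(q,\beta,X)$ or $\rho=\mathsf{read}(p,q,\beta,X)$;
3. $g_\rho\to\Diamond\bigvee X$, for each rule $\rho=\mathsf{open}(q,\beta,X)$;
4. $p\to(g_\rho\rhd\bigvee X)$, for each rule $\rho=\mathsf{read}(p,q,\beta,X)$.

The *formula of the game* is $q_{\mathrm{in}}\land\chi\land\Box\chi$. It has modal depth two and is computable in polynomial time.

**Lemma 12.** *The formula of a line game is satisfiable iff Refuter has a winning strategy.*

*Proof.* ($\Rightarrow$) Let the formula hold at $w_1$. At a position $q_1\cdots q_m$ with anchor $a$, Refuter maintains worlds $w_1,\dots,w_m$ such that
$$w_i\models q_i\land\chi,\qquad R[w_1]\supseteq\dots\supseteq R[w_m],\qquad w_m\in R[w_a]\ \text{ if } a\ge1 .$$
By (1) and the inclusions, $w_m\models\Box\neg e_{q_i}$ for all $i\le m$. Guards are monotone, so (2) gives $w_m\models g_\rho$ for every enabled rule $\rho$.

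If Prover plays an $\mathsf{open}$ rule, then (3) supplies a world $w_{m+1}\in R[w_m]$ that satisfies a state in $X$. If he plays a $\mathsf{read}$ rule with index $k$, then $w_m\in R[w_a]\subseteq R[w_k]$. In this case, (4) at $w_k$ supplies such a world with $w_mS_{w_k}w_{m+1}$.

In both cases $R[w_{m+1}]\subseteq R[w_m]$, by (M1) or (M4). Moreover $w_{m+1}\in R[w_1]$, so $w_{m+1}\models\chi$. Refuter answers with the state found, and the invariant is preserved. In particular, $X$ is never empty.

($\Leftarrow$) Fix a winning strategy. A *history* is a finite sequence of positions that starts at the initial position and conforms to the strategy. For a history $x$, let $|x|$ and $a(x)$ be the length and anchor of its last position. For each history $x$ and each state $s$ not occurring in $x$, add a *leaf* $x\cdot e_s$. We treat it as an extension of $x$ with length $|x|+1$ and anchor $|x|$.

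The worlds are the histories and the leaves, ordered by extension. Define
$$xRy\ \text{ iff }\ x\prec y\text{ and }|x|\le a(y),\qquad\quad yS_xz\ \text{ iff }\ y,z\in R[x]\text{ and }y\preceq z.$$
A history satisfies exactly its last state and the atoms $g_\rho$ of the enabled rules. A leaf $x\cdot e_s$ satisfies only $e_s$.

Since $y\preceq z$ implies $R[z]\subseteq R[y]$, the relation $R$ is transitive and (M2)–(M4) hold. If $xRy$ for histories $x$ and $y$, then $a(x)<|x|\le a(y)$. As $\mathsf{read}$ moves never increase the anchor, an $\mathsf{open}$ move occurs between $x$ and $y$, and the rank of the last state strictly increases. Leaves have no successors, so (M1) holds.

A history $x$ satisfies $\Box\neg e_s$ iff $s$ occurs in $x$. This gives (1) and (2). Refuter's answer to an enabled $\mathsf{open}$ rule gives (3).

For (4), let $x$ end in $p$, and let $y\in R[x]$ satisfy $g_\rho$. At $y$, Prover may play $\rho$ with index $|x|$. Refuter's answer is a history $z\succ y$ with $a(z)=|x|$ that ends in a state of $X$, and so $yS_xz$.

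At leaves, all antecedents in (1)–(4) are false. Thus $\chi$ holds everywhere, and the formula of the game holds at the initial history. ∎

### 5.2 Writing and Reading Long Words

**Definition 13 (Word Game).** A *word game* is given by a number $n\ge1$ in unary, disjoint non-empty finite alphabets $A_0$ and $A_1$ containing no numbers, and a formula $\mathrm{Bad}$ as described below. Put $N:=2^n$ and $A:=A_0\cup A_1$.

A *query* is a tuple $(x^1,c^1,x^2,c^2)$ with $0\le x^h<N$ and $c^h\in A$. It assigns values to $2n+2$ *slots*: slot $(h,0)$ holds $c^h$, and slot $(h,i)$ holds the $i$-th most significant of the $n$ bits of $x^h$. The formula $\mathrm{Bad}$ is built using $\land,\lor,\top,\bot$ from atoms $[\iota=v]$, which say that slot $\iota$ has value $v$. A query is *bad* iff it satisfies $\mathrm{Bad}$.

In rounds $s=0,\dots,N-1$, *Adam* chooses a bit $b$, and *Eve* then chooses $c_s\in A_b$. Eve wins iff no query of the form $(x,c_x,y,c_y)$ is bad.

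The following lemma is a standard encoding of computation tables, and its proof is in the appendix.

**Lemma 14.** *Deciding whether Eve has a winning strategy in a word game is ExpSpace-hard.*

To store Eve's symbols on a line, we separate them by the letters of a Zimin word. Let $Z_0$ be empty, and obtain $Z_j$ by writing the letter $j$ first and then again after every letter of $Z_{j-1}$. Thus
$$Z_1=1,\qquad Z_2=212,\qquad Z_3=3231323.$$
Each $Z_j$ is a palindrome in which adjacent letters differ. Writing $Z_n=z_1\cdots z_{N-1}$, we have $z_s=i$ iff $s$ is an odd multiple of $2^{n-i}$. For $\bar c=c_0\cdots c_{N-1}\in A^N$, put
$$Z(\bar c):=c_0\,z_1\,c_1\,z_2\cdots z_{N-1}\,c_{N-1}.$$

We write $u\sqsubseteq v$ iff $u$ is a (not necessarily contiguous) subsequence of $v$. For a number $x=\sum_{i=1}^n x_i2^{n-i}$ with bits $x_i$, let $\mathrm{ones}(x)$ list the $i$ with $x_i=1$ in increasing order. Let $\mathrm{zeros}(x)$ list the $i$ with $x_i=0$ in decreasing order. Finally, put
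$$\mathrm{key}(x,c):=\mathrm{ones}(x)\ c\ \mathrm{zeros}(x).$$
This word has only $n+1$ letters, all distinct, but it singles out one cell of $Z(\bar c)$.

**Lemma 15.** *$\mathrm{key}(x,c)\sqsubseteq Z(\bar c)$ iff $c_x=c$.*

*Proof.* If $s$ is a multiple of $2^{n-i+1}$ with $0\le s<N$, then the first occurrence of $i$ in $Z_n$ after position $s$ is at position $s+2^{n-i}$. The leftmost embedding of $\mathrm{ones}(x)$ in $Z_n$ therefore runs through the partial sums of the binary expansion of $x$. Hence
$$\mathrm{ones}(x)\sqsubseteq z_1\cdots z_s\quad\text{iff}\quad s\ge x.$$
The reverse of $\mathrm{zeros}(x)$ is $\mathrm{ones}(N-1-x)$, and the reverse of $z_{s+1}\cdots z_{N-1}$ is $z_1\cdots z_{N-1-s}$. Hence
$$\mathrm{zeros}(x)\sqsubseteq z_{s+1}\cdots z_{N-1}\quad\text{iff}\quad s\le x.$$
So there is an embedding of the key that sends $c$ to cell $s$ iff $s=x$ and $c_s=c$. ∎

We now turn a word game into a line game of polynomial size. The initial state is the only state of rank $0$. The remaining states and rules form three groups.

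*Writing (ranks $1\le j\le n+1$).* For $j\le n$, the only *$j$-menu* is $\{j\}$. The *$(n+1)$-menus* are $A_0$ and $A_1$. Each state of rank $j$ carries a *letter*, and there are two kinds:

- states $(j,i)$ with letter $i$, for $1\le i<j$;
- states $(j,i,c)$ with letter $c$, for $0\le i<j$ and $c$ in some $j$-menu.

In the following rules, $B$ ranges over $j$-menus, $q$ over states of rank $j-1$, and $p$ over states of rank $j-1$ with letter $i$. The initial state has no letter.

- **(W1)** $\mathsf{open}\big(q,\ \top,\ \{(j,0,c)\mid c\in B\}\big)$.
- **(W2)** $\mathsf{read}\big(p,\ (j,i',c),\ \top,\ \{(j,i)\}\big)$, for all states $(j,i',c)$ with $i'\ne i$.
- **(W3)** $\mathsf{read}\big(p,\ (j,i),\ \top,\ \{(j,i,c)\mid c\in B\}\big)$.

*Selecting a query (ranks $n+2,\dots,3n+3$).* Assign these ranks to the $2n+2$ slots, one to each. Every atom $[\iota=v]$ is a state with the rank of its slot.

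- **(S)** $\mathsf{open}\big(q,\ \top,\ \{[\iota=v]\}\big)$, whenever the rank of $[\iota=v]$ exceeds that of $q$ by one.

*Checking (rank $3n+4$).* The states are $r_{h,l}$ for $h\in\{1,2\}$ and $0\le l\le 2n$.

- **(C1)** $\mathsf{open}\big(q,\ \mathrm{Bad},\ \{r_{1,0},r_{2,0}\}\big)$, for $q$ of rank $3n+3$.
- **(C2)** $\mathsf{read}\big(p,\ r_{h,l-1},\ [\iota=v],\ X\big)$, for $1\le l\le 2n+1$, where $X=\{r_{h,l}\}$ if $l\le 2n$ and $X=\emptyset$ if $l=2n+1$.

In (C2), the slot $\iota$ is given by the table below and $v$ ranges over its values. The state $p$ ranges over the states of rank $n+1$ that meet the stated requirement.

| Step $l$ | Slot $\iota$ | Required letter of $p$ |
|---|---|---|
| $1\le l\le n$ | $(h,l)$ | $l$ if $v=0$; no requirement if $v=1$ |
| $l=n+1$ | $(h,0)$ | $v$ |
| $n+2\le l\le 2n+1$ | $(h,2n+2-l)$ | $2n+2-l$ if $v=1$; no requirement if $v=0$ |

In any play, the states of a given rank occur consecutively. For $1\le j\le n+1$, let $u_j$ be the word formed by the letters of the states of rank $j$, and let $u_0$ be empty.

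**Lemma 16.** *This line game has the following properties.*

1. *In every play, $u_j\sqsubseteq Z_j$ for $j\le n$. Moreover, $u_{n+1}$ is a prefix of a word $f_0i_1f_1\cdots i_rf_r$ with $f_0,\dots,f_r\in A$ and $i_1\cdots i_r\sqsubseteq Z_n$.*
2. *Prover can force $u_{n+1}$ to have the form $Z(\bar c)$. In doing so, he chooses a bit $b$ for each $s=0,\dots,N-1$ in turn, after which Refuter chooses $c_s\in A_b$.*
3. *Suppose that the query $(x^1,c^1,x^2,c^2)$ has been selected and $r_{h,0}$ has just been appended. Then Prover can win iff $\mathrm{key}(x^h,c^h)\sqsubseteq u_{n+1}$.*

*Proof.* (1) The block of rank $j$ begins with a (W1) move, after which (W2) and (W3) moves alternate. So $u_j$ is a prefix of a word $f_0i_1f_1\cdots i_rf_r$, where the $f$'s come from $j$-menus and $i_1,\dots,i_r$ are the letters read by the (W2) moves.

The indices of these moves lie in the block of rank $j-1$ and never increase. Consecutive letters differ by the condition $i'\neq i$, so the indices strictly decrease. Thus $i_1\cdots i_r$ is a subsequence of the reverse of $u_{j-1}$. By induction on $j$, and since $Z_{j-1}$ is a palindrome, $i_1\cdots i_r\sqsubseteq Z_{j-1}$. For $j\le n$, all the $f$'s equal $j$, and therefore $u_j\sqsubseteq Z_j$.

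(2) Suppose $u_{j-1}=Z_{j-1}$. Prover plays (W1) and then visits all letters of $u_{j-1}$ from right to left, playing (W2) and (W3) at each. This is legal because adjacent letters differ. It yields $Z_j$ if $j\le n$, and a word $Z(\bar c)$ if $j=n+1$. In the latter case, he selects the menu $A_b$ in each (W1) and (W3) move.

(3) Only (C2) moves remain, and they leave Refuter no choice. Exactly one value has been selected for each slot. The guards therefore force the required letters to spell the reverse of $\mathrm{key}(x^h,c^h)$.

If Prover completes all $2n+1$ steps, then he has found these letters at non-increasing indices in the block of rank $n+1$. The letters are distinct, so these indices strictly decrease, and the key is a subsequence of $u_{n+1}$.

Conversely, Prover can follow an embedding of the key from right to left. At a step without a requirement he reuses his previous index, or takes the last index of the block if it is the first step. ∎

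Prover may skip letters while copying. The next proof shows that he gains nothing by doing so.

**Lemma 17.** *Eve has a winning strategy in the word game iff Refuter has one in the line game.*

*Proof.* ($\Leftarrow$) Eve simulates a play against Refuter's winning strategy. She lets Prover act as in Lemma 16(2) with Adam's bits, and she copies Refuter's choices. Let $\bar c$ be the outcome.

Suppose that some query $(x,c_x,y,c_y)$ is bad. Then Prover can select it and play (C1). By Lemma 15, both of its keys are subsequences of $u_{n+1}=Z(\bar c)$. By Lemma 16(3), Prover wins whichever state Refuter picks. This is a contradiction, so Eve wins.

($\Rightarrow$) Refuter has choices only at rank $n+1$ and at (C1). By Lemma 16(1), the letters $i_1,i_2,\dots$ copied at rank $n+1$ form a subsequence of $Z_n$. Let $s_1<s_2<\cdots$ be the positions of its leftmost embedding, and put $s_0:=0$. Note that $s_r$ depends only on $i_1,\dots,i_r$.

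Refuter maintains a play of the word game in which Eve follows her winning strategy. When he must choose $f_r$ from the menu $A_b$, he continues this play through round $s_r$. He lets Adam choose $b$ in round $s_r$ and $0$ in any earlier round not yet played. He then answers $f_r:=c_{s_r}$.

If Prover moves on to select a query, Refuter completes the play with Adam choosing $0$. This gives a word $\bar c$ that is winning for Eve and satisfies $u_{n+1}\sqsubseteq Z(\bar c)$.

If Prover then plays (C1), the selected query $(x^1,c^1,x^2,c^2)$ is bad. Hence $c_{x^h}\ne c^h$ for some $h$, and Refuter picks $r_{h,0}$. By Lemma 15, $\mathrm{key}(x^h,c^h)$ is not a subsequence of $Z(\bar c)$, and so not of $u_{n+1}$. By Lemma 16(3), Prover cannot win from here. He cannot win earlier either, since only (C2) rules have $X=\emptyset$. ∎

### 5.3 Completing the Classification

**Theorem 18.** *Theoremhood and satisfiability in $\mathsf{ILM}$ are ExpSpace-complete under polynomial-time many-one reductions. This remains true for formulae of modal depth two.*

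*Proof.* Membership is Theorem 10. Lemmas 14, 17, and 12 show that satisfiability is hard for formulae of modal depth two. Hardness of theoremhood follows by Theorem 3, since ExpSpace is closed under complement. ∎

By the space hierarchy theorem, $\mathsf{ILM}$ is not in PSpace. In particular, it has no polynomial-time faithful translation into $\mathsf{GL}$, $\mathsf{IL}$, $\mathsf{ILW}$, or $\mathsf{ILP}$.

We next reduce the number of atoms, in the manner of Halpern [10] and Chagrov and Rybakov [4]. Bou and Joosten [3] gave a related encoding for the closed fragment of $\mathsf{IL}$.

**Corollary 19.** *The one-variable fragment of $\mathsf{ILM}$ is ExpSpace-complete.*

*Proof.* Let the atoms of $\alpha$ be among $p_0,\dots,p_{r-1}$, where $r\ge1$. Put $\mu:=\Diamond^r\top$ and $\eta_h:=\Diamond^h\top\land\Box^{h+1}\bot$. Let the translation $*$ commute with the Boolean connectives and satisfy
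$$p_h^*:=(\eta_h\land p)\rhd(\eta_h\land\neg p),\qquad(\varphi\rhd\psi)^*:=(\mu\land\varphi^*)\rhd(\mu\land\psi^*).$$
We show that $\alpha$ is satisfiable iff $\mu\land\alpha^*$ is.

Given a model in which $\mu$ holds somewhere, define its *core* by restricting all relations to the worlds satisfying $\mu$, and making $p_h$ true where $p_h^*$ was. The core is a model. By induction on $\varphi$, a world satisfies $\varphi$ in the core iff it satisfies $\varphi^*$ in the given model. It therefore suffices to show that every model is a core, as far as $p_0,\dots,p_{r-1}$ are concerned.

Given a model, add new worlds $h^+$ and $h^-$ of *level* $h$ for each $h<r$, and make $p$ true exactly at the worlds $h^+$. Extend $R$ so that old worlds see all new worlds, and new worlds see all new worlds of lower level. For every world $w$, let $S_w$ consist of its old pairs, if any, together with the identity and the extended $R$ on the extended set $R[w]$. If $w$ is old and satisfied $p_h$, add also the pair $(h^+,h^-)$.

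Each $S_w$ is transitive, because no pair leads from a new world to an old world or to a higher level, and all pairs leading from old to new worlds or to a lower level are present. Condition (M4) holds because $h^+$ and $h^-$ have the same successors and all old worlds gained the same successors. The remaining conditions are immediate.

In this model, $\mu$ holds exactly at the old worlds, and $\eta_h$ holds exactly at $h^+$ and $h^-$. So $p_h^*$ holds at an old world iff $p_h$ did, and the core is the model we started with. ∎

Finally, the doubly exponential bound in Theorem 9 cannot be replaced by a singly exponential one.

**Corollary 20.** *For each $n\geq 1$, there is a satisfiable formula of size polynomial in $n$ all of whose models have at least $2^{2^{n-1}-2}$ worlds.*

*Proof.* Take $A_b:=\{(b,0),(b,1)\}$. Call a query bad iff $x^2=x^1+N/2$ and the second entry of $c^2$ differs from the first entry of $c^1$. Eve wins exactly by reproducing Adam's first $N/2$ bits during the second half. By Lemmas 17 and 12, the formula of the associated line game is satisfiable.

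In any model of this formula, the strategy from Lemma 12 can be chosen so that the next state and world depend only on the rule played, on $w_m$, and (for $\mathsf{read}$ moves) on $w_k$. Let Prover act as in Lemma 16(2), with arbitrary bits in the first half and zeros in the second. By the proof of Lemma 17, each outcome is winning for Eve.

The worlds attached to states of rank at most $n$ do not depend on the bits, and neither do Prover's indices. Hence the state and world reached when $c_{N/2-1}$ is written determine the second half, and with it the first $N/2$ bits. There are four possible states at that moment, so $4|W|\ge2^{N/2}$. ∎

## 6 Concluding Remarks

Linearization applies to $\mathsf{ILM}$ as it does to $\mathsf{GL}$, but the resulting lines can be exponentially long, and Theorem 18 shows that this cost is inherent in the logic.

Several questions remain. First, our arguments are semantic, and it would be useful to derive $\mathsf{LNILM}$ from the labeled tableaux of [9] by a syntactic transformation like that of [13]. Second, the logics $\mathsf{ILM}_0$ and $\mathsf{ILW}^*$ satisfy only a weakened form of (M4). Our lower bound does not apply to them as it stands, but anchored lines may help to determine their complexity. Third, we have not determined the complexity of the fragments in which the modal depth and the number of atoms are bounded simultaneously by slowly growing functions of the input length.

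## A Proofs for Section 5

**Lemma 14.** *Deciding whether Eve has a winning strategy in a word game is ExpSpace-hard.*

*Proof.* By [5], every language in ExpSpace is accepted by a one-tape alternating machine in exponential time. We may assume that each configuration has two successors, numbered $0$ and $1$, and that halting configurations are their own successors. We may also assume that even-numbered steps are existential and odd-numbered steps are universal.

For a given input, take $T=2^e$, with $e$ polynomial in the input length, such that the input and all computations fit in $T$ cells and every computation halts within $T-1$ steps. Let $\Delta$ consist of the tape symbols, the pairs of a machine state and a tape symbol, and a border mark. The content of a cell in successor $d$ is a function $F(d,\gamma_{-1},\gamma_0,\gamma_1)$ of the previous contents of that cell and its two neighbours.

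Put $n:=2e$, and identify round $Ti+j$ with row $i$ and column $j$. Let $A_b$ consist of all tuples $(b,d,\gamma_{-1},\gamma_0,\gamma_1)$ with $d\in\{0,1\}$ and $\gamma_{-1},\gamma_0,\gamma_1\in\Delta$. We impose the following conditions.

1. Adjacent symbols in a row have the same $d$ and agree on the two cells that their windows share. The outer entry in the first and last columns is the border mark.
2. The entries $\gamma_0$ of row $0$ spell the initial configuration.
3. The entry $\gamma_0$ at $(i+1,j)$ is obtained by applying $F$ to the last four entries of the symbol at $(i,j)$.
4. In column $0$ of every odd row, $d=b$.
5. No entry $\gamma_0$ contains the rejecting state.

Each violation is witnessed by at most two rounds and their symbols. The relevant relations between round numbers are equality and successor on rows and columns, and comparison with constants. All of these have Boolean formulae of polynomial size. A negated atom $\neg[\iota=v]$ can be replaced by the disjunction of the atoms for the other values of $\iota$. Hence we can compute in polynomial time a formula $\mathrm{Bad}$ that holds of exactly the queries witnessing a violation.

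A play satisfies conditions 1–3 iff it describes the computation determined by the bits $d_0,d_1,\dots$ of its rows. The bit $d_i$ is fixed in round $(i,0)$. Under condition 4, it is chosen by Adam if $i$ is odd and by Eve if $i$ is even.

If the machine accepts, Eve chooses her bits according to a winning strategy of the existential player. She can write each row correctly, since its configuration is determined by the bits of the earlier rows. Conversely, a winning strategy for Eve gives one for the existential player, by letting Adam play the universal choices in column $0$ of the odd rows and $0$ everywhere else. Thus Eve has a winning strategy iff the machine accepts. ∎
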